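# Lefschetz numbers of isolated invariant sets as traces on local cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jayasinghe expressed Lefschetz numbers on Witt pseudomanifolds as sums of supertraces on local cohomology. His theorem concerns de Rham, Dolbeault and spin$^c$ complexes, with fixed points that are isolated, simple and of product type. We prove such a formula for every local Hilbert complex with polynomial eigenvalue growth, with the fixed points replaced by arbitrary isolated invariant sets. The traces converge absolutely, the formula holds for all iterates, and it refines to Morse inequalities for each nonzero eigenvalue. For neutral fixed sets, where convergence can fail, we prove two renormalized formulas.

## 1. Introduction

### 1.1. Previous results

The Atiyah–Bott formula [AB] was extended to isolated conical singularities by Bei [B]. On stratified pseudomanifolds with wedge metrics, Jayasinghe [J1, Theorem 1.4] proved
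$$\operatorname{Str}(T\mid\text{global cohomology})=\sum_{p\in\operatorname{Fix}f}\operatorname{Str}(T\mid\text{local cohomology at }p)\tag{1}$$
under the following hypotheses.

- The complex is a twisted de Rham, Dolbeault or spin$^c$ complex satisfying the Witt condition.
- The fixed points are isolated and simple.
- Each fixed point has a neighbourhood $U_1\times U_2$ on which $f=f_1\times f_2$, with $f_1$ non-expanding and $f_2$ non-attracting [J1, §5.2.6].

When there are neutral directions, the local trace in [J1] is defined by meromorphic continuation, "when it exists".

Three later papers extend this work. Holomorphic Morse inequalities for Kähler circle actions with isolated fixed points of product type are proved in [J2]. Jayasinghe, Quan and Yu [JQY] treat de Rham complexes with any mezzoperversity and flat Morse–Bott functions. Jayasinghe, Taylor and Yu [JTY] relate the renormalized Dolbeault traces on exact cones over smooth links to equivariant eta invariants.

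There are related results in other settings:

- hyperbolic localization for constructible sheaves [GM, IMT] and the Lefschetz formula for the topological Conley index [M];
- formulas for finite order automorphisms of varieties [BFQ] and torus actions on complex manifolds [W];
- trace formulas for expanding or hyperbolic analytic maps [Ru, Rg];
- a Bergman kernel formula on strictly pseudoconvex domains [DF].

### 1.2. Setting

Let $(X,d)$ be a compact metric space with a Borel measure. Let $H=\bigoplus_k H^k$ be the space of $L^2$ sections of a graded measurable Hermitian bundle of finite rank. We write $1_Y$ for multiplication by the indicator of $Y$, and $H_Y=1_YH$.

Let $P$ be a closed, densely defined operator of degree one with $P^2=0$. Then $D=P+P^*$ is self-adjoint. We assume:

**(A1)** Every Lipschitz function $a$ preserves $\operatorname{dom}P$, and $[P,a]$ is a bundle map of norm at most a constant times $\operatorname{Lip}(a)$.

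**(A2)** $D$ has discrete spectrum, with at most $C(1+\Lambda)^n$ eigenvalues in $[-\Lambda,\Lambda]$, for some $n>0$.

Section 2 shows that this includes the setting of [J1].

For $u,v\in H$ and $O$ open, we say that *$Pu=v$ on $O$* if
$$\chi u\in\operatorname{dom}P,\qquad P(\chi u)=\chi v+[P,\chi]u\qquad\text{for all }\chi\in\operatorname{Lip}_c(O).$$

Let $\Omega\subset X$ be open and $f:\Omega\to X$ continuous. An **endomorphism over $f$** is a bounded degree zero operator $T:H\to H_\Omega$ such that

- $Ta=(a\circ f)T$ for bounded Borel functions $a$;
- $P(Tu)=TPu$ on $\Omega$ for all $u\in\operatorname{dom}P$.

It is *global* if $\Omega=X$. The geometric endomorphisms $\varphi\circ f^*$ of [J1] are global endomorphisms.

A **window** for $f$ is a Borel set $V$ with $\overline V\subset\Omega$ and no fixed point on $\partial V$. Its local Lefschetz number is defined as in [J1]:
$$L(T,V)=\lim_{t\to0}\operatorname{Str}(1_VTe^{-tD^2}).$$
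By Proposition 4, the limit exists and depends only on $V\cap\operatorname{Fix}f$. For a set $S$ containing the same fixed points as $V$, we also write it as $L(T,S)$.

For compact $N\subset\Omega$, let $\operatorname{Inv}N$ be the union of all bi-infinite orbits in $N$. A set $S$ is an **isolated invariant set** if $S=\operatorname{Inv}N\subset\operatorname{int}N$ for some $N$.

For a locally closed set $W\subset X$, define the compact sets
$$\partial_-W=\overline W\setminus W,\qquad \partial_+W=\overline{W\setminus\operatorname{int}W}.$$
We call $W$ a **block** for $S$ if $\overline W\subset\Omega$, $\operatorname{Inv}\overline W=S$, and
$$f(\overline W)\cap\partial_-W=\emptyset,\qquad f(\partial_+W)\cap\overline W=\emptyset .$$

The **local complex** of a locally closed set $W$ is
$$C(W)=\{u\in H_W:\ \text{for some }v\in H_W,\ Pu=v\text{ near every point of }W\},\qquad P_Wu=v.$$
Boundary points that belong to $W$ thus carry a Dirichlet condition, and the others carry no condition. The **local cohomology** is the graded Hilbert space
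$$\mathcal H(W)=\ker P_W/\overline{\operatorname{ran}P_W}.$$
It is often infinite-dimensional. For $W=X$ it is the global cohomology.

### 1.3. Results

**Theorem A.** *Let $T$ be an endomorphism over $f$, and let $S$ be an isolated invariant set.*

1. *Every neighbourhood of $S$ contains a block for $S$.*
2. *For every block $W$ for $S$, the operator $T_W=1_WT$ is a chain map of $C(W)$. On $\mathcal H(W)$ its $j$-th singular value is $O(e^{-cj^{1/n}})$ for some $c>0$, and*
$$L(T^m,S)=\operatorname{Str}\big(T_W^m\mid\mathcal H(W)\big)\qquad\text{for all }m\ge1.$$
3. *For $\lambda\ne0$, the generalized $\lambda$-eigenspace $\mathcal H^k(S)_\lambda$ of $T_W$ on $\mathcal H^k(W)$ is finite-dimensional. It is independent of $W$, up to isomorphisms intertwining the operators.*
4. *Suppose $T$ is global and $\operatorname{Fix}f$ is covered by disjoint isolated invariant sets $S_1,\dots,S_r$ with blocks $W_i$. Then*
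$$\operatorname{Str}\big(T\mid\mathcal H(X)\big)=\sum_i\operatorname{Str}\big(T_{W_i}\mid\mathcal H(W_i)\big).$$

Formula (1), with $f_1$ strictly attracting and $f_2$ strictly expanding, corresponds to $S=\{p\}$ and $W=U_1\times\overline{U_2}$. Theorem A needs no product structure, hyperbolicity, boundary regularity or closed range. The fixed points may be degenerate or non-isolated.

**Theorem B.** *Let $T$ be global. Let $\emptyset=U_0\subset\dots\subset U_r=X$ be open sets with $f(\overline{U_i})\subset U_i$. Then each $U_i\setminus U_{i-1}$ is a block for an isolated invariant set $S_i$. For every $\lambda\ne0$ there is a polynomial $q_\lambda$ with nonnegative integer coefficients such that*
$$\sum_{i,k}y^k\dim\mathcal H^k(S_i)_\lambda=\sum_k y^k\dim\mathcal H^k(X)_\lambda+(1+y)\,q_\lambda(y).$$

For example, suppose $h$ is continuous and $h\circ f\le h$, with strict inequality outside finitely many level sets. The sublevel sets of $h$ at the other levels give such a filtration. We thus obtain Morse inequalities of Witten's holomorphic type on singular spaces, with no Kähler hypothesis and no isolation of fixed points.

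The last theorem treats neutral fixed sets, such as those of isometries.

**Theorem C.**

*(a) Let $V$ be a window for $f$. Let $T_s$ be endomorphisms over maps $f_s$, with $f_s\to f$ uniformly on $\overline V$ and $1_VT_s\to1_VT$ strongly as $s\downarrow0$. Let $W_s$ be a block for $f_s$ containing the same fixed points of $f_s$ as $V$. Then*
$$L(T,V)=\lim_{s\downarrow0}\operatorname{Str}\big((T_s)_{W_s}\mid\mathcal H(W_s)\big).$$

*(b) Suppose $H=H^0\oplus H^1$. Let $U$ be any open window with $f(U)\subset U$. Identify $\mathcal H(U)$ with $\ker P_U\ominus\overline{\operatorname{ran}P_U}$, and let $\Pi$ be the orthogonal projection onto it. Let $Y_j\subset U$ be compact sets that eventually contain each compact subset of $U$. Then the operators $\Pi1_{Y_j}\Pi$ are trace class, and*
$$L(T,U)=\lim_{j\to\infty}\operatorname{Str}\big(T_U\circ\Pi1_{Y_j}\Pi\mid\mathcal H(U)\big).$$

To compare (a) with [J1], suppose that near $p$ the space is a product of cones, and that $f=f_1\times f_2$ is homogeneous and satisfies the hypotheses of (1). Suppose the dilations $(e^{-s},e^s)$ lift to a strongly continuous family of endomorphisms $R_s$ with $R_0=1$ near $p$. Pullback gives such a lift for conical de Rham and Dolbeault models. Then $W=U_1\times\overline{U_2}$ is a block for $T_s=TR_s$. So the Abel-renormalized trace always exists and equals the local Lefschetz number.

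Part (b) needs no conical model. It applies to every isometry commuting with a graded Dirac operator satisfying (A1) and (A2), at every open and closed part $F$ of the fixed set. One takes $U=\{x:d(x,F)<r\}$ with $r$ small. The set $F$ may be singular and of positive dimension.

**Scope and credit.** To my knowledge Theorems A–C are new. For de Rham complexes they are close to the topological results above; their main content concerns complexes with infinite-dimensional local cohomology. I neither use nor reprove the reduction to tangent cones in [J1, Theorem 1.2]. Theorem B needs an endomorphism, so it does not cover Morse functions whose gradient flow fails to induce one.

The proofs use parametrices supported near the diagonal [AB], finite propagation speed [CGT], Easton's isolating blocks (see [FR]), and the comparison maps of Robbin and Salamon [RS]. The use of opposite boundary conditions on the attracting and expanding sides comes from [GM, J1]. Obtaining trace class operators from strict inclusions is in the spirit of [Ru].

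## 2. The hypotheses and their first consequences

Let $X$ be the metric completion of the regular part of a compact stratified pseudomanifold with a wedge metric. Let $P$ be a first order differential operator with bounded symbol.

A Lipschitz function $a$ has bounded differential, and $[P,a]$ is the symbol evaluated at $da$. Hence $a$ preserves minimal and maximal domains. It also preserves $\rho^{1/2}H^1_e\cap\operatorname{dom}D_{\max}$, because edge vector fields have bounded length. So it preserves the graph closure of this space, which is the VAPS domain used in [J1]. Since $\operatorname{dom}D$ is a core for $P$, (A1) holds in all these cases.

Condition (A2) is known in the following cases.

- For a totally geodesic wedge metric, a wedge Dirac-type operator satisfying the Witt condition is self-adjoint on its VAPS domain and obeys Weyl's law [AG, Theorem 1 and its corollary]. This is the analytic setting of [J1], and $n=\dim X$.
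- For the minimal and maximal de Rham complexes of an adapted metric, the Laplacian has discrete spectrum with $\liminf_j\lambda_jj^{-\theta}>0$ for some $\theta>0$ [AC, Theorem 1.1]. No Witt condition is needed.
- It holds for every first order elliptic complex on a closed manifold or orbifold.

We return to the general setting.

**Locality.** Condition (A1) passes to $P^*$, with $[P^*,a]=-[P,\bar a]^*$. Rescale $d$ so that $\|[D,a]\|\le\operatorname{Lip}(a)$.

If $u\in\operatorname{dom}P$ vanishes on an open set $O$ and $\chi\in\operatorname{Lip}_c(O)$, then $\chi Pu=-[P,\chi]u$ vanishes on $O$. Thus $P$ does not enlarge supports, and neither does $P^*$. Consequently $[P,a]$ vanishes on open sets where $a$ is constant.

It follows that the relation "$Pu=v$ on $O$" depends only on $u|_O$ and $v|_O$. It can be checked locally, by partitions of unity. It determines $v|_O$, passes to $L^2$ limits, and implies $Pv=0$ on $O$.

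For $u\in C(W)$ the relation holds on all of $X\setminus\partial_-W$. Hence $C(W)$, with the graph norm, is a complex of Hilbert spaces with bounded differential.

Cutting off $u$ near $f(x)$ shows that
$$Pu=v\text{ near }f(x)\quad\Longrightarrow\quad P(Tu)=Tv\text{ near }x.\tag{2}$$
So endomorphisms can be composed. In particular, $T^m$ is an endomorphism over $f^m$ on its natural domain.

**Propagation.** An operator $A$ has *propagation at most $\varepsilon$* if $1_YA1_Z=0$ whenever $d(Y,Z)>\varepsilon$. Distances to the empty set and minima over it are $+\infty$.

**Lemma 1.** *Under (A1) alone, $e^{itD}$ has propagation at most $|t|$.*

*Proof.* For real Lipschitz $a$, the power series of $e^a$ gives $[D,e^a]=e^a[D,a]$. For $u\in\operatorname{dom}D$, put $E(t)=\|e^{a/2}e^{itD}u\|^2$. Then $|E'|\le\operatorname{Lip}(a)E$, so $E(t)\le e^{|t|\operatorname{Lip}(a)}E(0)$. By density this holds for all $u$.

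Taking $a=\tau\, d(\cdot,Z)$ gives
$$\|1_Ye^{itD}1_Z\|^2\le e^{\tau(|t|-d(Y,Z))}.$$
Let $\tau\to\infty$. ∎

Let $\mathcal F_\varepsilon$ be the set of functions $\phi(x)=\int\cos(tx)\,d\nu(t)$, with $\nu$ a probability measure on $[-\varepsilon,\varepsilon]$, that satisfy $\phi(x)=O(|x|^{-n-2})$. It contains
$$\Big(\frac{\sin(\varepsilon x/\ell)}{\varepsilon x/\ell}\Big)^{\ell}\qquad\text{for integers }\ell\ge n+2.\tag{3}$$
For $\phi\in\mathcal F_\varepsilon$, put
$$\psi(x)=\frac{1-\phi(x)}{x^2},\qquad \Phi=\phi(D),\qquad Q=P^*\psi(D).$$

**Lemma 2.** *The operators $\Phi$ and $Q$ map $H$ into $\operatorname{dom}P$. The operators $\Phi,Q,P\Phi,PQ$ are bounded with propagation at most $\varepsilon$, and $\Phi,P\Phi$ are trace class. On $\operatorname{dom}P$,*
$$P\Phi=\Phi P,\qquad 1-\Phi=PQ+QP.$$

*Proof.* Bounded even functions of $D$ preserve degree and commute with $P$. Both $\phi(D)$ and $\psi(D)$ map into the domain of $D^2=PP^*+P^*P$. This gives the mapping properties and the identities. The trace class assertions follow from (A2).

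The propagation bounds follow from Lemma 1, the locality of $P$ and $P^*$, and
$$\frac{1-\cos tx}{x^2}=\int_0^{|t|}(|t|-s)\cos(sx)\,ds.\qquad∎$$

## 3. Local Lefschetz numbers

**Lemma 3.** *Let $A$ be trace class with propagation at most $\varepsilon$. Let $b$ be a bounded bundle map vanishing outside a compact set $Z\subset\Omega$ on which $d(x,fx)>\varepsilon$. Then $\operatorname{Str}(bTA)=0$.*

*Proof.* Partition $Z$ into finitely many Borel sets $Y$ with $d(fY,Y)>\varepsilon$. Since $1_YT=1_YT1_{\overline{fY}}$, each $1_YbTA1_Y$ is zero. The supertraces of these operators sum to $\operatorname{Str}(bTA)$. ∎

**Proposition 4.** *For every window $V$, the limit $L(T,V)$ exists and depends only on $V\cap\operatorname{Fix}f$. If $\varepsilon<\min_{\partial V}d(x,fx)$ and $\phi\in\mathcal F_\varepsilon$, then*
$$L(T,V)=\operatorname{Str}(1_VT\Phi).\tag{4}$$

*Proof.* We first show that the right side of (4) is independent of $\phi$. The set $\{x\in\overline V:d(x,fx)\le\varepsilon\}$ is a compact subset of $\operatorname{int}V$. Choose $\chi\in\operatorname{Lip}_c(\operatorname{int}V)$ equal to $1$ near it. By Lemma 3 we may replace $1_V$ by $\chi$.

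Let $\phi_1,\phi_2\in\mathcal F_\varepsilon$. The operator $R=Q_2-Q_1$ is trace class, since $\psi_2-\psi_1=(\phi_1-\phi_2)/x^2$. With $B=\chi TR$, we have on $\operatorname{dom}P$
$$\chi T(\Phi_1-\Phi_2)+[P,\chi]TR=PB+BP.$$
Each eigenspace of $D^2$ is a finite-dimensional subcomplex whose orthogonal projection commutes with $P$. The compression of $PB+BP$ to it therefore has supertrace zero. The left side is trace class, so it has supertrace zero. Its second term has supertrace zero by Lemma 3. This proves independence of $\phi$.

Now write $e^{-tx^2}=\int\cos(sx)g_t(s)\,ds$, with $g_t$ Gaussian. Choose an even $\beta\in C_c^\infty(-\varepsilon,\varepsilon)$ with $0\le\beta\le1$ and $\beta=1$ near $0$. Then $(1-\beta)g_t\to0$ in the Schwartz topology. Hence
$$e^{-tx^2}=c_t\phi_t(x)+r_t(x),$$
where $\phi_t\in\mathcal F_\varepsilon$, $c_t\to1$, and $r_t(D)\to0$ in trace norm. This proves that the limit exists and satisfies (4).

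If windows $V,V'$ contain the same fixed points, then $1_V-1_{V'}$ is supported in a compact subset of $\Omega$ without fixed points. Lemma 3, with $\varepsilon$ small, gives $L(T,V)=L(T,V')$. ∎

## 4. Proof of Theorem A

The definition of a block gives
$$\begin{aligned}x,\,fx\in\overline W&\ \Longrightarrow\ fx\in W,\\ x\in W,\ fx\in\overline W&\ \Longrightarrow\ x\in\operatorname{int}W.\end{aligned}\tag{5}$$
In particular, $\operatorname{Inv}\overline W\subset\operatorname{int}W$.

### 4.1. Existence of blocks

Let $S=\operatorname{Inv}N\subset\operatorname{int}N$. We may shrink $N$ into any given neighbourhood of $S$.

Let $B_\delta$ be the set of points $x_0$ on sequences $(x_i)_{i\in\mathbb Z}$ in $N$ with $d(fx_i,x_{i+1})\le\delta$. By compactness of $N^{\mathbb Z}$, these sets are compact and decrease to $S$ as $\delta\downarrow0$. Fix $B=B_\delta\subset\operatorname{int}N$.

Suppose $w$, $x=fw$ and $fx$ all lie in $B$. For $x'$ near $x$, concatenate a past of $w$, the points $w,x',fx$, and a future of $fx$. This shows $x'\in B$, so $x\in\operatorname{int}B$.

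Thus $S\subset\operatorname{int}B$, and the compact set $\partial B\cap f^{-1}B$ misses $f(B)$. Choose a compact neighbourhood $Z$ of this set in $\partial B$ that still misses $f(B)$. Put $W=B\setminus Z$.

Then $\partial_-W\subset Z$ misses $f(B)$. Also $\partial_+W\subset\overline{\partial B\setminus Z}$ misses $f^{-1}B$. So $W$ is a block for $S$, which proves part 1.

### 4.2. Chain maps of local complexes

**Lemma 5.** *Let $R$ be an endomorphism over $g$, and let $W,W'$ be locally closed. Suppose $Y\subset W\cap g^{-1}W'$ is closed in $W$ and open in $g^{-1}W'$. Then $1_YR:C(W')\to C(W)$ is a bounded chain map.*

*Proof.* Let $u\in C(W')$, $v=P_{W'}u$ and $x\in W$. If $x\notin Y$, then $1_YRu$ and $1_YRv$ vanish near $x$.

If $x\in Y$, then $Y$ agrees with $g^{-1}W'$ near $x$. The sections $Ru$ and $Rv$ vanish outside $g^{-1}W'$. So $1_YRu=Ru$ and $1_YRv=Rv$ near $x$, and (2) applies.

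In both cases $P(1_YRu)=1_YRv$ near $x$. ∎

For a block $W$, the set $Y=W\cap f^{-1}W$ is closed in $W$ and open in $f^{-1}W$, by (5). On $H_W$ we have $1_YT=T_W$. So $T_W$ is a bounded chain map.

The next lemma is the main step.

**Lemma 6.** *Let $W$ be a block, and let $\phi\in\mathcal F_\varepsilon$ with*
$$\varepsilon<\min\{d(f\overline W,\partial_-W),\ d(f\partial_+W,\overline W)\}.$$
*Then $K=1_WT\Phi$ is a trace class operator from $H_W$ to $C(W)$. On $C(W)$ it is a chain map homotopic to $T_W$.*

*Proof.* Let $A$ be $\Phi$ or $Q$, and let $u\in H_W$. Then $Au\in\operatorname{dom}P$, and both $Au$ and $PAu$ are supported within distance $\varepsilon$ of $\overline W$. Hence $TAu$ and $TPAu$ vanish near $\partial_+W$. Multiplying them by $1_W$ therefore changes nothing near any point of $W$. So
$$1_WTAu\in C(W),\qquad P_W(1_WTAu)=1_WTPAu.\tag{6}$$
Since $\Phi$ and $P\Phi$ are trace class, so is $K:H_W\to C(W)$.

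Now let $u\in C(W)$ and $v=P_Wu$. Choose $\theta\in\operatorname{Lip}_c(X\setminus\partial_-W)$ equal to $1$ on an open set $O$ containing the closed $\varepsilon$-neighbourhood of $f\overline W$. Then $\theta u\in\operatorname{dom}P$.

The sections $u-\theta u$ and $v-P(\theta u)$ vanish on $O$. They are therefore annihilated by $1_WT$, $1_WTA$ and $1_WTPA$. Apply $1_WT$ to the identities
$$P\Phi\theta u=\Phi P\theta u,\qquad(1-\Phi)\theta u=PQ\theta u+QP\theta u .$$
With $J=1_WTQ$, equation (6) gives
$$P_WKu=Kv,\qquad (T_W-K)u=P_WJu+Jv.\qquad∎$$

### 4.3. The trace formula

**Lemma 7.** *Let $C$ be a finite complex of Hilbert spaces with bounded differential and reduced cohomology $\mathcal H$. Let $K$ be a trace class chain map, with generalized eigenspaces $C_\lambda$.*

*The induced map $\overline K$ on $\mathcal H$ is trace class. For $\lambda\neq0$, its generalized $\lambda$-eigenspace is the cohomology $H(C_\lambda)$. Moreover $\operatorname{Str}\overline K=\operatorname{Str}K$.*

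*Proof.* The map $\overline K$ is a compression of $K$, so it is trace class.

The Riesz projection at $\lambda\ne0$ is a chain map. It splits $C$ as a topological direct sum of subcomplexes $C_\lambda\oplus C'$, where $\dim C_\lambda<\infty$ and $K-\lambda$ is invertible on $C'$. Reduced cohomology splits accordingly. The map $\overline K-\lambda$ is nilpotent on $H(C_\lambda)$ and invertible on the other summand.

By Lidskii's theorem, both supertraces equal
$$\sum_{\lambda\ne0}\lambda\sum_k(-1)^k\dim C^k_\lambda.\qquad∎$$

By Lemma 6, the action of $T_W$ on $\mathcal H(W)$ is the compression of $1_WT\Phi$ to the subspace $\ker P_W\ominus\overline{\operatorname{ran}P_W}$ of $H$. Its singular values are therefore at most $\|T\|$ times those of $\Phi$.

The function (3) is bounded by $e^{-\ell}$ for $|x|>e\ell/\varepsilon$. By (A2), the $j$-th singular value of $T_W$ on $\mathcal H(W)$ is thus at most $\|T\|e^{-\ell}$ whenever $j>C(1+e\ell/\varepsilon)^n$. This holds for every large $\ell$, which proves the decay estimate.

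Fix $m\ge1$ and put
$$V=\{x:\ x,fx,\dots,f^{m-1}x\in W\}.$$
Then $(1_WT)^m=1_VT^m$, and $\overline V$ lies in the domain of $f^m$. A fixed point of $f^m$ in $\overline V$ has its whole orbit in $\overline W$, so it lies in $S\subset\operatorname{int}V$. Thus $V$ is a window for $f^m$ containing the same fixed points as $S$.

Take $\varepsilon$ small enough for Lemma 6, and for (4) applied to $T^m$. The chain map $T_W^{m-1}K$ induces $T_W^m$ on $\mathcal H(W)$. It is the inclusion $C(W)\to H_W$ followed by a trace class map $H_W\to C(W)$. By cyclicity, its supertraces on $C(W)$ and on $H_W$ agree. Lemma 7 now gives
$$\operatorname{Str}\big(T_W^m\mid\mathcal H(W)\big)=\operatorname{Str}(1_VT^m\Phi1_W)=\operatorname{Str}(1_VT^m\Phi)=L(T^m,S).$$
This proves part 2.

For global $T$, the set $X$ is itself a block. So $\operatorname{Str}(T\mid\mathcal H(X))=L(T,X)$. Proposition 4, applied to disjoint windows around the $S_i$, gives $L(T,X)=\sum_iL(T,S_i)$. This proves part 4.

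### 4.4. Independence of the block

Let $W,W'$ be blocks for $S$. There is $m\ge1$ with the following property:

> (∗) If an orbit segment $x,\dots,f^{2m}x$ lies in $\overline W$ or in $\overline{W'}$, then its midpoint $f^mx$ lies in $\operatorname{int}W\cap\operatorname{int}W'$.

Otherwise a diagonal argument would give a bi-infinite orbit in $\overline W$ or $\overline{W'}$ through a point outside $S$.

Write $W[i,j]=\{x:f^lx\in W\text{ for }i\le l\le j\}$, and put
$$Y=W[0,2m]\cap W'[m,3m].$$

*The set $Y$ is closed in $W$.* Let $x\in\overline Y\cap W$. By (5), $x\in W[0,2m]$. By (∗), $f^mx\in W'$. By (5) again, $x\in W'[m,3m]$.

*The set $Y$ is open in $f^{-3m}W'$.* Let $x\in Y$. By (5), $f^lx\in\operatorname{int}W$ for $l<2m$, and $f^lx\in\operatorname{int}W'$ for $m\le l<3m$. By (∗), $f^{2m}x\in\operatorname{int}W$. So all conditions defining $Y$, except possibly $f^{3m}x\in W'$, hold near $x$.

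By Lemma 5, $\Psi=1_YT^{3m}:C(W')\to C(W)$ is a bounded chain map. Define $\Psi'$ by exchanging $W$ and $W'$.

By (∗), both $T_W\Psi$ and $\Psi T_{W'}$ equal $T^{3m+1}$ followed by multiplication by the indicator of $W[0,2m+1]\cap W'[m,3m+1]$. Also by (∗),
$$W[0,2m]\cap W'[m,5m]\cap W[4m,6m]=W[0,6m].$$
Hence $\Psi\Psi'=T_W^{6m}$. The symmetric statements hold as well.

Thus $\Psi$ and $\Psi'$ intertwine the two operators, and their composites are invertible on the generalized eigenspaces for $\lambda\ne0$. These eigenspaces are finite-dimensional by part 2. This proves part 3 and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Put $W_i=U_i\setminus U_{i-1}$ and $Z_i=X\setminus U_i$. We have $\partial_-W_i\subset Z_i$ and $f(\overline{W_i})\subset U_i$. Also $\partial_+W_i\subset\overline{U_{i-1}}$ is mapped into $U_{i-1}$, which misses $\overline{W_i}$. So $W_i$ is a block.

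Choose $\varepsilon<\min_i d(f\overline{U_i},Z_i)$ and $\phi\in\mathcal F_\varepsilon$. Put $K=T\Phi$ and $K_i=1_{W_i}K$. Then $K$ maps $H_{Z_i}$ into
$$C(Z_i)=\{u\in\operatorname{dom}P:u|_{U_i}=0\}.$$
In particular, $K$ is a trace class chain map on each of these closed subcomplexes of $C(X)$.

By Lemma 5, restriction $r_i=1_{W_i}:C(Z_{i-1})\to C(W_i)$ is a chain map. Its kernel is $C(Z_i)$. Since $1_{U_i}K1_{Z_i}=0$, we have $r_iK=K_ir_i$. So $r_i$ intertwines the Riesz projections.

The map $r_i$ need not be onto. However, for $u\in C(W_i)$ we have $Ku\in C(Z_{i-1})$ and $K_iu=r_i(Ku)$. For $\lambda\ne0$, the range of $r_i$ therefore contains $K_iC(W_i)_\lambda=C(W_i)_\lambda$. We obtain exact sequences of finite-dimensional complexes
$$0\to C(Z_i)_\lambda\to C(Z_{i-1})_\lambda\to C(W_i)_\lambda\to0 .$$

Let $p_i$ be the Poincaré polynomial of the cohomology of $C(Z_i)_\lambda$. By Lemmas 6 and 7, the cohomology of $C(W_i)_\lambda$ is $\mathcal H(S_i)_\lambda$. The long exact sequence gives
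$$p_i(y)+\sum_ky^k\dim\mathcal H^k(S_i)_\lambda=p_{i-1}(y)+(1+y)q_i(y),$$
where the coefficients of $q_i$ are the ranks of the connecting maps. Sum over $i$, using $Z_0=X$ and $Z_r=\emptyset$. ∎

## 6. Proof of Theorem C

**Part (a).** Fix $\varepsilon<\min_{\partial V}d(x,fx)$ and $\phi\in\mathcal F_\varepsilon$. For small $s$, the same inequality holds for $f_s$. Theorem A and Proposition 4 give
$$\operatorname{Str}\big((T_s)_{W_s}\mid\mathcal H(W_s)\big)=L(T_s,V)=\operatorname{Str}(1_VT_s\Phi).$$
The operator $\Phi$ is fixed and trace class. Strong convergence therefore gives the limit $\operatorname{Str}(1_VT\Phi)=L(T,V)$.

**Part (b).** The operator $P_U$ is closed and densely defined on $H_U$. It satisfies (A1), with the restricted commutators. Put $D_U=P_U+P_U^*$, so that $\Pi$ projects onto $\ker D_U$. By Lemma 5 with $Y=U$, the operator $T_U$ is a chain map.

*Step 1: the adjoint.* Let $P_c^*$ be the restriction of $P^*$ to sections compactly supported in $U$. We claim that its adjoint in $H_U$ is $P_U$.

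For $w\in C(U)$ and $u\in\operatorname{dom}P_c^*$, cutting off $w$ near $\operatorname{supp}u$ gives $\langle P_Uw,u\rangle=\langle w,P^*u\rangle$.

Conversely, suppose $\langle w,P^*u\rangle=\langle v,u\rangle$ for all $u\in\operatorname{dom}P_c^*$. Test with $\chi u$, where $\chi\in\operatorname{Lip}_c(U)$ is real and $u\in\operatorname{dom}P^*$. This gives
$$\langle\chi w,P^*u\rangle=\langle\chi v+[P,\chi]w,u\rangle,$$
so $Pw=v$ on $U$.

Thus $P_U^*$ is the closure of $P_c^*$. In particular, it is a restriction of $P^*$.

*Step 2: the nonzero spectrum.* By Step 1 and min–max, $P_UP_U^*$ on $H^1_U$ has discrete spectrum. Its counting function is bounded by that of $PP^*$ on $H^1$. Off the kernels, $P_U^*P_U$ is unitarily equivalent to $P_UP_U^*$. Hence $\mathcal H^1(U)$ is finite-dimensional, and
$$G=\phi(D_U)-\Pi$$
is trace class for every $\phi\in\mathcal F_\varepsilon$.

If $e\in H_U^0$ is a unit eigenvector of $P_U^*P_U$ with eigenvalue $\mu^2>0$, put $e'=P_Ue/\mu$. Then
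$$\langle T_Ue',e'\rangle=\mu^{-2}\langle P_UT_Ue,P_Ue\rangle=\langle T_Ue,e\rangle.$$
Therefore $\operatorname{Str}(T_UG)=0$.

*Step 3: comparison in the interior.* Let $u\in\operatorname{dom}D$ be supported at distance greater than $\varepsilon$ from $X\setminus U$. For $|t|\le\varepsilon$, the section $e^{itD}u$ is compactly supported in $U$. By Step 1 it solves the wave equation of $D_U$, so it equals $e^{itD_U}u$. By density,
$$\phi(D_U)1_Y=\phi(D)1_Y\qquad\text{if }\phi\in\mathcal F_\varepsilon\text{ and }d(Y,X\setminus U)>\varepsilon.\tag{7}$$
For compact $Y\subset U$ and small $\varepsilon$, this gives $\Pi1_Y=\Pi\phi(D)1_Y$. So $\Pi1_Y$ is trace class.

*Step 4: the limit.* Choose an open set $V$ with $\overline V\subset U$ that contains all fixed points in $\overline U$. Fix $\phi\in\mathcal F_\varepsilon$, with $\varepsilon$ smaller than both $d(V,X\setminus U)$ and $\min_{\overline U\setminus V}d(x,fx)$.

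The operator $A_j=\phi(D_U)1_{Y_j}=(\Pi+G)1_{Y_j}$ is trace class. By Lemma 1 it has propagation at most $\varepsilon$. Once $Y_j\supset V$, Lemma 3, (7) and (4) give
$$\operatorname{Str}(T_UA_j)=\operatorname{Str}(1_VTA_j1_V)=\operatorname{Str}(1_VT\Phi1_V)=L(T,U).$$
Since $\operatorname{Str}(T_UG1_{Y_j})\to\operatorname{Str}(T_UG)=0$, we conclude that
$$\operatorname{Str}(T_U\Pi1_{Y_j})\to L(T,U).$$

The supertrace in the theorem is $\operatorname{Str}(\Pi T_U\Pi1_{Y_j})$. The difference between the two is $\operatorname{Str}((1-\Pi)T_U\Pi1_{Y_j})$. The operator $(1-\Pi)T_U\Pi$ vanishes in degree $0$. In degree $1$ it has finite rank and trace zero. So the difference tends to zero. ∎

## 7. Consequences and sharpness

### Zeta functions

By Theorem A, for every isolated invariant set $S$,
$$\exp\sum_{m\ge1}\frac{z^m}{m}L(T^m,S)=\prod_k\det\big(1-zT_W\mid\mathcal H^k(W)\big)^{(-1)^{k+1}}.\tag{8}$$
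The singular values are $p$-summable for every $p>0$. So each determinant is entire of order zero, and the left side continues meromorphically to $\mathbb C$. No hyperbolicity is assumed.

We use one elementary fact below. If $n_\lambda$ are integers indexed by $\lambda\ne0$, with $\sum|n_\lambda\lambda|<\infty$, then the sums $\sum n_\lambda\lambda^m$ for $m\ge1$ determine the $n_\lambda$. Indeed, their generating function $\sum n_\lambda\lambda/(1-z\lambda)$ has residue $-n_\lambda$ at $z=1/\lambda$.

### A singular saddle with no product decomposition

Let $X$ be the quotient of $\mathbb{CP}^2$ by $(u,v)\mapsto(-u,-v)$, in affine coordinates. As a variety, this is the quadric cone of [J1, §7.3.3]. Use the invariant part of the Dolbeault complex. Let $f(u,v)=(\alpha u,\beta v)$ with $0<|\alpha|<1<|\beta|$, and let $T=f^*$.

The origin $p$ is an isolated singularity, so its tangent cone is not a product of two cones of positive dimension. The map is neither non-expanding nor non-attracting there. So the hypotheses of (1) fail.

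Nevertheless, $W=\{|u|<1,\ |v|\le1\}/\pm$ is a block for $\{p\}$. Averaging the Atiyah–Bott local terms over the two lifts of $f^m$ gives
$$L(T^m,p)=\frac12\sum_{\pm}\frac1{(1\mp\alpha^m)(1\mp\beta^m)}=-\sum_{\substack{i\ge0,\ j\ge1\\ i+j\text{ even}}}(\alpha^i\beta^{-j})^m .$$
By Theorem A this is a convergent supertrace on $\mathcal H(W)$, and
$$\sum_k(-1)^k\dim\mathcal H^k(p)_\lambda=-\#\{(i,j):\ i\ge0,\ j\ge1,\ i+j\text{ even},\ \alpha^i\beta^{-j}=\lambda\}.$$

### Isolation cannot be dropped

At smooth holomorphic fixed points whose iterates are all simple, the hypothesis of Theorem A is necessary as well as sufficient.

**Proposition 8.** *Let $f$ be a biholomorphic germ fixing $0\in\mathbb C^d\subset\mathbb{CP}^d$, and let $T=f^*$ on the Dolbeault complex. Suppose that none of the eigenvalues $\alpha_1,\dots,\alpha_d$ of $df_0$ is a root of unity. The following are equivalent.*

1. *$\{0\}$ is an isolated invariant set.*
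2. *Some graded trace class operator $A$ satisfies $L(T^m,0)=\operatorname{Str}A^m$ for all $m\ge1$.*
3. *No $\alpha_i$ has modulus one.*

*Proof.* Theorem A gives 1 ⇒ 2. The Hartman–Grobman theorem gives 3 ⇒ 1.

Assume 2, and suppose $|\alpha_1|=1$. By [AB],
$$L(T^m,0)=\prod_i(1-\alpha_i^m)^{-1}.$$
Apply Lidskii's theorem and multiply by $\prod_{i\ge2}(1-\alpha_i^m)$. This gives integers $n_\lambda$ with $\sum|n_\lambda\lambda|<\infty$ and
$$(1-\alpha_1^m)^{-1}=\sum_\lambda n_\lambda\lambda^m\qquad(m\ge1).$$
Multiply by $1-\alpha_1^m$ and use the uniqueness fact above. We find that $n_\lambda-n_{\lambda/\alpha_1}$ equals $1$ for $\lambda=1$ and $0$ otherwise.

Only finitely many $n_\lambda$ with $|\lambda|=1$ are nonzero. Summing over the unit circle gives $0=1$, a contradiction. ∎
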